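\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{propi}{Proposition}
\newtheorem{lemA}{Lemma}[section]
\newtheorem{propA}[lemA]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{definitioni}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FEt}{\mathbf{F\acute{E}t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ov}[1]{\overline{#1}}

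\title{Finiteness of arc lifts and fundamental groups of rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Achinger, Lara, and Youcis that the geometric coverings of a connected rigid space form a tame infinite Galois category. It rests on the observation that the lifts of an arc with a given starting point have only finitely many endpoints. Isomorphisms of fiber functors are then obtained by compactness on curves, and by contracting a polydisc in higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

To extract a fundamental group from a class of covering spaces, one has to transport fibers from one point of the base to another, compatibly with all maps of coverings. For finite \'etale coverings this is a consequence of the compactness of profinite sets. Rigid spaces also have many coverings of infinite degree, and for these the existence of such a transport is the main difficulty.

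De~Jong \cite{dJ} overcame it for maps which are disjoint unions of finite \'etale coverings locally on the Berkovich space of the target. Achinger, Lara, and Youcis \cite{ALY} then treated the following larger class. Here $K$ is a non-archimedean field, a rigid $K$-space is an adic space locally of finite type over $K$, and $[C]$ is the Berkovich space of $C$.

\begin{definitioni}[See Definition~\ref{def:cov}]
An \'etale and partially proper map $Y\to X$ of rigid $K$-spaces is a \emph{geometric covering} if the following holds for every map $C\to X$ from a smooth separated curve over a non-archimedean extension of $K$: given an arc $[0,1]\to[C]$, every lift to $[Y_C]$ over $[0,1)$ extends to a lift over $[0,1]$.
\end{definitioni}

Write $\Cov_X$ for the category of geometric coverings of $X$, and $F_{\ov x}$ for the fiber functor at a geometric point $\ov x$. The purpose of this article is to give a simpler proof of their main result \cite[Theorem~5.4.1]{ALY}, in the same generality.

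\begin{thmi}[See Theorem~\ref{thm:main}]
If $X$ is a connected rigid $K$-space, then $(\Cov_X,F_{\ov x})$ is a tame infinite Galois category for every geometric point $\ov x$ of $X$.
\end{thmi}

The proof in \cite{ALY}, which is the only one we know of, has two substantial parts. The first concerns curves. An arc in $[C]$ may have many lifts with the same starting point. To restore uniqueness, the arc is enriched to a \emph{geometric arc}, which carries a compatible system of \'etale paths. Such systems are built from algebraic closures of diagrams of fields, and a lifting theory is developed for them \cite[\S4, \S5.1]{ALY}. We show that uniqueness is not needed, and that the following statement suffices.

\begin{propi}[See Proposition~\ref{prop:lifts}]
Let $Y\to C$ be a geometric covering of a smooth separated curve, $\gamma$ an arc in $[C]$, and $y\in[Y]$ a point over $\gamma(0)$. The endpoints of the lifts of $\gamma$ starting at $y$ form a finite non-empty set.
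\end{propi}

Its proof is point-set topology. Although the fibers are infinite, each of their elements now has only finitely many possible destinations, so the compactness argument familiar from finite coverings applies again (\S\ref{ss:curves}). No \'etale paths or Galois groups are involved.

The second part of the proof in \cite{ALY} joins any two points by a chain of curves. Following \cite[\S6]{dJcrys}, it constructs connected hyperplane sections, using formal models, the reduced fiber theorem, Bertini's theorem, and an extension theorem of L\"utkebohmert. Gubler and Rabinoff \cite[Theorem~5.4]{GR} have since given another proof of connectedness by curves, by adapting Berkovich's construction of paths. We use neither result. Instead we choose a Noether normalization $f\colon X\to\bD^d$ and pull back the lines $t\mapsto tf(x)$. The points joined in this way to a given point of $f^{-1}(0)$ form a closed set, and these finitely many closed sets cover the connected space $[X]$. This is all that is required (\S\ref{ss:general}).

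Finally, we construct quotients by gluing finite \'etale spaces, in place of the representability theorem of Warner used in \cite{ALY}.

Several ingredients are not new. The lifting of arcs along open maps with totally disconnected fibers goes back to Whyburn and Floyd for compact metric spaces (see \cite{Floyd}); we prove the version we need. The finiteness argument is a continuous form of K\H{o}nig's lemma. Producing paths by compactness is also the strategy of \cite[Theorem~2.9]{dJ}, where it is applied to sets of \'etale paths. Preimages of lines under a Noether normalization occur as one step in \cite[\S6]{dJcrys} and \cite[Appendix~A]{ALY}. The formal arguments in Lemmas~\ref{lem:formal}, \ref{lem:small}, and~\ref{lem:orbits} and in the second half of Proposition~\ref{prop:quot} follow \cite{ALY}, and are given in full. No result of \cite{ALY} is assumed, and the foundational facts that we quote are listed in \S\ref{ss:facts}.

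In \cite[Definition~5.2.2]{ALY}, geometric coverings are defined by either of two equivalent conditions: the one above, or unique lifting of geometric arcs. Appendix~\ref{app} reproves this equivalence, so that both formulations of the theorem are covered. The rest of the article does not depend on it.

\section{Topological preliminaries}

This section contains the two topological statements on which the proof rests. Sections and lifts are always continuous, and $I=[0,1]$.

\subsection{Sections over an interval}

\begin{definition}
A \emph{branched covering of $I$} is a continuous open map $p\colon E\to I$ with discrete fibers, where $E$ is locally compact Hausdorff, such that every section over a half-open subinterval extends to its closure.
\end{definition}

A \emph{tube} at $e\in E$ is a pair $(V,J)$, where $J$ is a closed interval which is a neighborhood of $p(e)$ in $I$, and $V$ is a compact open subset of $p^{-1}(J)$ whose only point over $p(e)$ is $e$. There are arbitrarily small tubes at $e$. Indeed, take a small compact neighborhood $N$ of $e$ containing no other point of its fiber, choose $J$ disjoint from the compact set $p(\partial N)$, and put $V=N\cap p^{-1}(J)$.

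We write $V_t$ and $V_{[a,b]}$ for the parts of $V$ over $t$ and over $[a,b]$. The sets $V_t$ are finite. Since $V$ is clopen in $p^{-1}(J)$, a connected subset of $p^{-1}(J)$ which meets $V$ is contained in $V$.

\begin{prop}\label{prop:top}
Let $p\colon E\to I$ be a branched covering and let $e_0\in p^{-1}(0)$.
\begin{enumerate}[(a)]
\item There is a section $s\colon I\to E$ with $s(0)=e_0$.
\item Such sections take only finitely many values at $1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) It suffices to show that every $e\in E$ with $c=p(e)<1$ starts a section over some $[c,d]$ with $d>c$. Indeed, Zorn's lemma gives a maximal section starting at $e_0$ and defined on an interval. This interval is closed by the extension property, and so it must be $I$.

Let $(V,J)$ be a tube at $e$, and let $d=\max J$. For $[a,b]\subseteq J$ the map $V_{[a,b]}\to[a,b]$ is open and closed, so each non-empty clopen subset of $V_{[a,b]}$ surjects onto $[a,b]$. As $V_a$ is finite, $V_{[a,b]}$ therefore has finitely many connected components, and each surjects onto $[a,b]$. Consider the following closed conditions on a point $s$ of the compact space $\prod_{t\in[c,d]}V_t$, one for each pair $a<b$ in $[c,d]$:
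\[
s(a)\text{ and }s(b)\text{ lie in the same connected component of }V_{[a,b]}.
\]
The conditions involving only $t_0<\dots<t_n$ can be satisfied, by successively choosing $s(t_{j+1})$ in the component of $s(t_j)$ in $V_{[t_j,t_{j+1}]}$. Hence some $s$ satisfies all of them, and $s(c)=e$ since $V_c=\{e\}$. If $(V',J')$ is a tube at $s(t)$ and $t'\in J'\cap[c,d]$, then $s(t)$ and $s(t')$ lie in a connected subset of $p^{-1}(J')$, so that $s(t')\in V'$. Thus $s$ is continuous.

(b) Call $e\in E$ \emph{bad} if the sections over $[p(e),1]$ starting at $e$ take infinitely many values at $1$. No point over $1$ is bad. If a section ends at a bad point, then all its values are bad, by concatenation. Suppose that $e_0$ is bad. By Zorn's lemma there is a maximal section $s$ which starts at $e_0$, is defined on an interval, and has only bad values.

Suppose that its domain is $[0,c)$. Extend $s$ to $c$, take a tube $(V,J)$ at $s(c)$, and choose $t<c$ with $s(t)\in V$. Every section starting at $s(t)$ stays in $V$ over $[t,c]$, and so passes through $s(c)$. Hence $s(c)$ is bad, contradicting maximality.

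The domain is therefore $[0,c]$, with $c<1$. Take a tube $(V,J)$ at $s(c)$, and let $d=\max J$. Every section over $[c,1]$ starting at $s(c)$ passes through the finite set $V_d$, so one of them passes through a bad point of $V_d$. Its restriction to $[c,d]$ prolongs $s$, which is again a contradiction.
\end{proof}

\subsection{Connected components in a family}

\begin{lem}\label{lem:closed}
Let $p\colon S\to T$ be a continuous map of compact Hausdorff spaces with a section $\delta$, and let $B\subseteq S$ be closed. The set of $t\in T$ for which the connected component of $\delta(t)$ in $p^{-1}(t)$ meets $B$ is closed.
\end{lem}

\begin{proof}
Let $t$ lie outside this set. A component of a compact Hausdorff space is the intersection of its clopen neighborhoods, so $\delta(t)$ lies in a clopen subset $P$ of $p^{-1}(t)$ which misses $B$. Choose disjoint open subsets $O\supseteq P$ and $O'\supseteq B\cup(p^{-1}(t)\setminus P)$ of $S$. For $t'$ near $t$ we have $\delta(t')\in O$ and, since $p$ is closed, $p^{-1}(t')\subseteq O\cup O'$. The component of $\delta(t')$ then lies in $O$, and so misses $B$.
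\end{proof}

\section{Preliminaries on rigid spaces and their coverings}

Here we fix notation, list the results we quote, and establish the elementary properties of geometric coverings. Non-archimedean fields are complete and non-trivially valued, and connected spaces are non-empty.

\subsection{Standard facts}\label{ss:facts}

For a rigid $K$-space $X$, let $[X]$ be the set of its rank one points. It carries the quotient topology for the map $X\to[X]$ sending a point to its rank one generization. Rigid spaces are locally connected, and clopen subsets of $X$ and of $[X]$ correspond to each other. For $X=\Spa(A)$, the space $[X]$ is the Berkovich spectrum $\cM(A)$.

Besides the basic theory of affinoid algebras and their spectra \cite{BGR,Ber90}, we use the following. Recall that $X$ is \emph{taut} if it is quasi-separated and its quasi-compact opens have quasi-compact closure.

\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
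\item\label{R:etale} The diagonal of a separated \'etale map is a clopen immersion. \'Etale $X$-spaces define sheaves on the \'etale site of $X$. Finite \'etale coverings of $\Spa(A)$ and of $\Spec(A)$ form equivalent categories \cite[\S1.6, \S2.2]{Huber}.
\item\label{R:berk} If $X$ is taut, then $[X]$ is locally compact Hausdorff and underlies the Berkovich space of $X$. If moreover $Y\to X$ is \'etale and partially proper, then $Y$ is taut and the map of Berkovich spaces is \'etale \cite[Lemma~5.1.4, \S8.1, \S8.3]{Huber}. Thus $[Y]\to[X]$ is open with discrete fibers, and $[Y]$ has a basis of opens which are finite \'etale over opens of $[X]$ \cite[\S\S3.1--3.3]{Ber93}.
\item\label{R:curves} A separated rigid curve has a cover by affinoid opens, each meeting only finitely many others \cite{LvdP}; in particular it is taut. If $C$ is a connected affinoid curve, then any two distinct points of $[C]$ are the endpoints of an \emph{arc}, that is, of a topological embedding $I\to[C]$ \cite[Theorem~3.2.1]{Ber90}.
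\item\label{R:open} If $T\subseteq A$ is a finite extension of Noetherian domains with $T$ normal, then $\Spec(A)\to\Spec(T)$ is universally open \cite[Tag~0F32]{Stacks}.
\end{enumerate}

Call an $X$-space \emph{basic} if it is connected and finite \'etale over an affinoid open of $X$. Applying \ref{R:berk} over affinoid opens, we see that for arbitrary $X$, every \'etale and partially proper $X$-space is covered by basic opens.

\subsection{Fiber functors}\label{ss:fiber}

A geometric point of $X$ is a map $\ov x\colon\Spa(L,L^+)\to X$, where $(L,L^+)$ is a complete algebraically closed affinoid field. For $Y\to X$ \'etale and partially proper, $F_{\ov x}(Y)$ is the set of lifts of $\ov x$ to $Y$. This functor commutes with finite limits and disjoint unions. By the valuative criterion \cite[Lemma~1.3.10]{Huber}, it does not change if $L^+$ is replaced by $L^\circ$. Hence, if $x\in[X]$ is the image of $\Spa(L,L^\circ)$, then
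\[
F_{\ov x}(Y)=\coprod_{y\in[Y],\ y\mapsto x}\Hom_{\cH(x)}(\cH(y),L),
\]
where the extensions of completed residue fields $\cH(y)/\cH(x)$ are finite separable. Up to isomorphism this functor depends only on $x$, and we also denote it by $F_x$.

Write $[u]\in[Y]$ for the point underlying $u\in F_x(Y)$. The formula shows that each point of $[Y]$ over $x$ underlies a finite non-zero number of elements of $F_x(Y)$. It also shows that if $Y'\to Y$ is a map of such $X$-spaces and $y'\in[Y']$ lies over $[u]$, then $u$ lifts to some $u'\in F_x(Y')$ with $[u']=y'$.

\subsection{Geometric coverings}

A \emph{test curve} of $X$ is a map $C\to X$ over $K$, where $C$ is a smooth separated rigid curve over a non-archimedean extension of $K$. If $Y\to X$ is \'etale and separated, then $Y_C=Y\times_XC$ is a test curve of $Y$.

\begin{definition}[{\cite[Definition~5.2.2(b)]{ALY}}]\label{def:cov}
An \'etale and partially proper map $Y\to X$ is a \emph{geometric covering} if, for each test curve $C\to X$, the map $Y_C\to C$ satisfies the \emph{arcwise valuative criterion} (AVC): for every arc $\gamma\colon I\to[C]$, every lift of $\gamma|_{[0,1)}$ to $[Y_C]$ extends to a lift of $\gamma$. Geometric coverings and all $X$-morphisms between them form the category $\Cov_X$.
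\end{definition}

The extension is automatically unique, because $[Y_C]$ is Hausdorff.

\begin{prop}\label{prop:lifts}
Let $Y\to X$ be a geometric covering, $C\to X$ a test curve, $\gamma$ an arc in $[C]$, and $y\in[Y_C]$ a point over $\gamma(0)$. The endpoints of the lifts of $\gamma$ starting at $y$ form a finite non-empty set.
\end{prop}

\begin{proof}
By \ref{R:berk}, \ref{R:curves}, and AVC for the subarcs of $\gamma$ with either orientation, the map $I\times_{[C]}[Y_C]\to I$ is a branched covering. Apply Proposition~\ref{prop:top}.
\end{proof}

\begin{lem}\label{lem:formal}
\leavevmode
\begin{enumerate}[(a)]
\item Clopen immersions are geometric coverings. Geometric coverings are stable under disjoint unions, composition, and pullback to rigid spaces over non-archimedean extensions of $K$.
\item If $Y\in\Cov_X$ and $Y'\to X$ is \'etale and separated, then every $X$-morphism $Y\to Y'$ has clopen graph and is a geometric covering.
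\item The category $\Cov_X$ is closed under finite limits of $X$-spaces.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), only AVC for a composition $Z\to Y\to X$ needs comment. Given a lift of $\gamma|_{[0,1)}$ to $[Z_C]$, extend its image in $[Y_C]$. The result is an arc in the test curve $Y_C$, to which AVC for $Z_C\to Y_C$ applies. In (b), the graph $Y\to Y\times_XY'$ is a clopen immersion by \ref{R:etale}, and the projection $Y\times_XY'\to Y'$ is a pullback of $Y\to X$. Finally, a fiber product is clopen in the product over $X$, so (c) follows from (a).
\end{proof}

\begin{lem}\label{lem:small}
The isomorphism classes of connected geometric coverings of $X$ form a set.
\end{lem}

\begin{proof}
Put $\Phi=\coprod_{x\in[X]}F_x$. Let $\kappa$ be an infinite cardinal bounding $\coprod_V\Phi(V)$, where $V$ runs over a set of representatives of the basic $X$-spaces. Let $Y\in\Cov_X$ be connected. As equalizers are clopen, an $X$-morphism $V\to Y$ is determined by its value on any one element of $\Phi(V)$. So each element of $\Phi(Y)$ lies in at most $\kappa$ basic opens of $Y$, and each basic open meets at most $\kappa$ others. Being connected, $Y$ is thus glued from at most $\kappa$ basic spaces, and there is only a set of such gluing data.
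\end{proof}

\section{Paths between geometric points}

We now prove that all fiber functors on a connected rigid space are isomorphic, first for curves and then in general.

\subsection{The case of curves}\label{ss:curves}

\begin{prop}\label{prop:curve}
Let $C$ be a connected smooth affinoid curve over a non-archimedean field. The functors $F_x\colon\Cov_C\to\Set$, for $x\in[C]$, are pairwise isomorphic.
\end{prop}

\begin{proof}
By \ref{R:curves}, it suffices to compare the fiber functors $F_0$ and $F_1$ at the endpoints of an arc $\gamma$. For $Y\in\Cov_C$, say that $u\in F_0(Y)$ and $v\in F_1(Y)$ are \emph{linked} if some lift of $\gamma$ runs from $[u]$ to $[v]$. Morphisms of coverings preserve this relation. It has three further properties, in which products are taken over $C$.
\begin{enumerate}[(1)]
\item \emph{Each $u$ is linked to only finitely many $v$, and vice versa.} This follows from Proposition~\ref{prop:lifts}, applied to $\gamma$ and to its reverse.
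\item \emph{If $u$ and $v$ are linked in $Y$, and $u'\in F_0(Y')$, then $(u,u')$ is linked to $(v,v')$ in $Y\times Y'$ for some $v'\in F_1(Y')$. The same holds with the endpoints exchanged.} Indeed, a lift from $[u]$ to $[v]$ is an arc in the curve $Y$. By Proposition~\ref{prop:lifts} it lifts along $Y\times Y'\to Y$, starting at $[(u,u')]$. The endpoint lies over $[v]$, so it has the form $[(v,v')]$ by \S\ref{ss:fiber}.
\item \emph{If $(u,u')$ and $(v,v')$ are linked in $Y\times Y'$, and $g\colon Y\to Y'$ is a morphism, then $g(u)=u'$ if and only if $g(v)=v'$.} This holds because the graph of $g$ is clopen.
\end{enumerate}

Let $\Omega_i=\coprod_YF_i(Y)$, where $Y$ runs over a set of representatives of the connected coverings (Lemma~\ref{lem:small}), and let $S\subseteq\Omega_0\sqcup\Omega_1$ be finite. Start with the covering $C$ itself, and apply (2) once for each element of $S$. We obtain linked tuples $(u_1,\dots,u_n)$ and $(v_1,\dots,v_n)$ in a product $Y_1\times\dots\times Y_n$ of representatives, such that every element of $S$ occurs as an entry. Projecting to the $Y_j\times Y_k$ and using (3) with $g=\mathrm{id}$, we see that
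\[
\theta_S\colon\{u_1,\dots,u_n\}\to\{v_1,\dots,v_n\},\qquad u_j\mapsto v_j,
\]
is a well-defined bijection. By (3) again, it commutes with all morphisms wherever it is defined. Moreover $u_j$ is linked to $v_j$.

Choose an ultrafilter on the set of all $S$ which contains $\{S:S\supseteq S_0\}$ for every finite $S_0$. For $u\in\Omega_0$, the element $\theta_S(u)$ is defined for almost all $S$, and by (1) it lies in a finite set independent of $S$. So it takes a single value $\theta(u)$ for almost all $S$. The same argument applied to the $\theta_S^{-1}$ gives an inverse of $\theta$. The resulting bijections $F_0(Y)\to F_1(Y)$ commute with morphisms, because the $\theta_S$ do. They extend to all of $\Cov_C$ by decomposing coverings into connected components.
\end{proof}

\subsection{The general case}\label{ss:general}

\begin{thm}\label{thm:paths}
If $X$ is a connected rigid $K$-space, then the functors $F_{\ov x}\colon\Cov_X\to\Set$ attached to its geometric points are pairwise isomorphic.
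\end{thm}

\begin{proof}
For any rigid space $X$ and $x,x'\in[X]$, write $x\sim x'$ if $F_x\simeq F_{x'}$ on $\Cov_X$. By \S\ref{ss:fiber}, we must show that there is a single equivalence class when $X$ is connected. Since coverings can be pulled back, every map $X'\to X$ from a rigid space over an extension of $K$ preserves $\sim$. We repeatedly use the following evident principle.
\begin{enumerate}
\item[$(\ast)$] Suppose that a connected topological space maps to $[X]$, and is a finite union of closed subsets each of which maps into a single class. Then the whole space maps into a single class.
\end{enumerate}

\medskip\noindent\emph{Step 1. If $\Gamma$ is a connected affinoid of dimension at most one over an extension $L$ of $K$, then any map $\Gamma\to X$ sends $[\Gamma]$ into a single class.}
Extend scalars to the completed algebraic closure of $L$, pass to the reduced space, and normalize. We obtain a finite disjoint union of points and connected smooth affinoid curves. Their images in $[\Gamma]$ are compact and cover it, so the claim follows from Proposition~\ref{prop:curve} and $(\ast)$.

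\medskip\noindent\emph{Step 2. We may assume that $X=\Spa(A)$ for a domain $A$.}
That case implies the case of connected affinoids, by $(\ast)$ applied to the irreducible components. For general $X$, the function sending a point to the class of its rank one generization is then locally constant, and hence constant.

\medskip\noindent\emph{Step 3. The contraction.}
Choose a Noether normalization $T=K\langle f_1,\dots,f_d\rangle\subseteq A$, with associated finite map $f\colon X\to\bD^d$ to the closed unit polydisc. Consider the affinoid
\[
Z=\{(x,t,x')\in X\times\bD^1\times X\;:\;f(x')=t\,f(x)\}.
\]
Let $p,q\colon[Z]\to[X]$ be induced by the first and last projections, and let $\delta$ be the section of $p$ induced by $x\mapsto(x,1,x)$. The fiber of $p$ over $x\in[X]$ is $\cM(B_x)$, where
\[
B_x=\cH(x)\langle t\rangle\otimes_TA
\]
and $T\to\cH(x)\langle t\rangle$ sends $f_i$ to $tf_i(x)$. This algebra is finite over $\cH(x)\langle t\rangle$. Let $\Gamma_x$ be the connected component of $\cM(B_x)$ containing $\delta(x)$. By Step~1, every point of $q(\Gamma_x)$ is equivalent to $q(\delta(x))=x$.

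The map $\Spec(B_x)\to\Spec(\cH(x)\langle t\rangle)$ is finite, and it is open by \ref{R:open}. So every connected component of its source surjects onto its target. The components of $\Spec(B_x)$ and of $\cM(B_x)$ correspond to each other, and hence $\Gamma_x$ contains a point at which $t=0$. The image of this point under $q$ lies in the finite set $f^{-1}(0)$. Therefore the finitely many sets
\[
X_\xi=\{x\in[X]\;:\;\Gamma_x\cap q^{-1}(\xi)\neq\emptyset\},\qquad\xi\in f^{-1}(0),
\]
cover $[X]$. Each $X_\xi$ is contained in the class of $\xi$, and is closed by Lemma~\ref{lem:closed}. We conclude by $(\ast)$.
\end{proof}

\section{Galois theory of geometric coverings}

It remains to construct quotients and to deduce the main theorem from Theorem~\ref{thm:paths}.

\subsection{Quotients}

\begin{prop}\label{prop:quot}
Let $U\in\Cov_X$, and let $R\subseteq U\times_XU$ be a clopen equivalence relation. There is a surjective morphism $U\to Q$ in $\Cov_X$ with $U\times_QU=R$.
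\end{prop}

\begin{proof}
Let $Q=U/R$ be the quotient as an \'etale sheaf on $X$. Cover $U$ by basic opens $V_i$, finite \'etale over affinoid opens $W_i\subseteq X$, and put $R_{ij}=R\cap(V_i\times_XV_j)$. The image of $V_i$ in $Q$ is $Q_i=V_i/R_{ii}$. It is represented by a finite \'etale $W_i$-space, by \ref{R:etale} and the corresponding fact for schemes. The subsheaf $Q_i\cap Q_j$ of $Q_i$ is the image of the \'etale map $R_{ij}\to Q_i$, so it is represented by an open subspace. Hence the $Q_i$ glue to an \'etale $X$-space representing $Q$. The map $U\to Q$ is \'etale and surjective, and $U\times_QU=R$.

The complement of the diagonal in $Q\times_XQ$ is the image of the complement of $R$ under the open map $U\times_XU\to Q\times_XQ$. Thus $Q\to X$ is separated. It is universally specializing, because $U\to X$ is and $U\to Q$ is universally surjective. So it is partially proper.

By Lemma~\ref{lem:formal}(b), the map $U\to Q$ is a geometric covering. Let $C\to X$ be a test curve, $\gamma$ an arc in $[C]$, and $s\colon[0,1)\to[Q_C]$ a lift of $\gamma|_{[0,1)}$. The restrictions of $s$ to the intervals $[1-\frac1n,1-\frac1{n+1}]$ are arcs in the test curve $Q_C$ of $Q$. Lifting them one after another by Proposition~\ref{prop:lifts}, we lift $s$ to $[U_C]$. This lift extends to $I$ by AVC for $U_C\to C$, and its image extends $s$. Thus $Q\in\Cov_X$.
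\end{proof}

\subsection{The main theorem}

We first recall the axioms. An object of a category is called \emph{connected} if it is not initial and every monomorphism to it from a non-initial object is an isomorphism.

\begin{definition}[{\cite[Definitions~7.2.1 and~7.2.4]{BS}}]\label{def:igc}
A category $\mathcal C$ with a functor $F\colon\mathcal C\to\Set$ is an \emph{infinite Galois category} if
\begin{enumerate}[(1)]
\item $\mathcal C$ has small colimits and finite limits,
\item every object is a coproduct of connected objects,
\item $\mathcal C$ is generated under colimits by a set of connected objects,
\item $F$ is faithful and conservative, and preserves colimits and finite limits.
\end{enumerate}
It is \emph{tame} if $\Aut(F)$ acts transitively on $F(Y)$ for each connected object $Y$.
\end{definition}

\begin{thm}\label{thm:main}
If $X$ is a connected rigid $K$-space, then $(\Cov_X,F_{\ov x})$ is a tame infinite Galois category for every geometric point $\ov x$ of $X$.
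\end{thm}

By \cite[Theorem~7.2.5]{BS}, it follows that $\Cov_X$ is equivalent to the category of discrete sets with a continuous action of the topological group $\pi_1^{\rm ga}(X,\ov x)=\Aut(F_{\ov x})$. For the proof, write $F=F_{\ov x}$ and $G=\Aut(F)$. We regard $G$ as an abstract group; it is a set by Lemma~\ref{lem:small}.

\begin{lem}\label{lem:orbits}
For $Y\in\Cov_X$, the $G$-orbits in $F(Y)$ are the fibers of the connected components of $Y$. Hence $Z\mapsto F(Z)$ is an isomorphism from the poset of clopen subspaces of $Y$ to that of $G$-stable subsets of $F(Y)$.
\end{lem}

\begin{proof}
We may assume that $Y$ is connected. Some fiber of $Y$ is non-empty, so $F(Y)\neq\emptyset$ by Theorem~\ref{thm:paths}. Let $u,v\in F(Y)$. They are geometric points of $Y$, and Theorem~\ref{thm:paths} applied to $Y$ gives an isomorphism $\theta\colon F_u\to F_v$ of functors on $\Cov_Y$. For $Z\in\Cov_X$ we have
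\[
F_u(Y\times_XZ)=F(Z)=F_v(Y\times_XZ),
\]
so $\theta$ induces an element of $G$. Naturality of $\theta$ with respect to the diagonal $Y\to Y\times_XY$ shows that this element sends $u$ to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\colon Y\to Y'$ be a morphism with $F(g)$ bijective. By Lemma~\ref{lem:orbits}, the clopen diagonal of $Y\times_{Y'}Y$ is the whole space, so $g$ is a monomorphism. By Theorem~\ref{thm:paths}, $g$ is surjective on all geometric fibers, so it is an \'etale cover. It is therefore an isomorphism of \'etale sheaves, and $F$ is conservative.

By Lemma~\ref{lem:orbits}, the graph of a $G$-equivariant map $F(Y)\to F(Y')$ equals $F(\Gamma)$ for a unique clopen $\Gamma\subseteq Y\times_XY'$. The projection $\Gamma\to Y$ is an isomorphism by conservativity, so $\Gamma$ is the graph of a morphism. Thus $F$ is a fully faithful functor from $\Cov_X$ to $G$-sets.

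Its essential image is closed under finite limits and coproducts by Lemma~\ref{lem:formal}, and under $G$-stable subsets by Lemma~\ref{lem:orbits}. It is also closed under quotients. Indeed, a $G$-stable equivalence relation on $F(U)$ equals $F(R)$ for a clopen $R\subseteq U\times_XU$. The axioms of an equivalence relation are inclusions between clopen subspaces of powers of $U$ over $X$, so they hold for $R$. Proposition~\ref{prop:quot} then gives $Q\in\Cov_X$ with $F(Q)=F(U)/F(R)$.

Every colimit of $G$-sets is a quotient of a coproduct, so axioms (1) and (4) follow. We also see that monomorphisms in $\Cov_X$ correspond to injections of $G$-sets, and that an object $Y$ is connected exactly when $F(Y)$ is a single orbit. This gives tameness and (2). By Lemma~\ref{lem:orbits} these objects are the topologically connected coverings, so (3) follows from Lemma~\ref{lem:small}.
\end{proof}

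\appendix

\section{Comparison with geometric arcs}\label{app}

This appendix shows that Definition~\ref{def:cov} agrees with the other form of the definition in \cite{ALY}. The statement is \cite[Proposition~5.1.8]{ALY}. We keep the outline of its proof, but construct geometric arcs by Tychonoff's theorem, in the manner of \cite[Theorem~2.9]{dJ}.

Let $C$ be a smooth separated curve. We identify open subsets of $[C]$ with their preimages in $C$, and write $\FEt_W$ for the category of finite \'etale $W$-spaces. A \emph{geometric arc} \cite[Definition~4.2.1]{ALY} consists of an arc $\gamma$, a geometric point $\ov t$ over each $\gamma(t)$, and isomorphisms
\[
\iota^W_{a,b}\colon F_{\ov a}\to F_{\ov b}\quad\text{of functors on }\FEt_W,
\]
for all $a<b$ and all opens $W\supseteq\gamma([a,b])$ of $[C]$. These \emph{paths} must be compatible with shrinking $W$, and satisfy $\iota^W_{b,c}\circ\iota^W_{a,b}=\iota^W_{a,c}$. (In \cite{ALY}, paths are also given for opens of $C$ containing such a $W$, but they are determined by the ones above.) Put $\iota^W_{a,a}=\mathrm{id}$ and $\iota^W_{b,a}=(\iota^W_{a,b})^{-1}$. The same definition makes sense for a \emph{ray}, that is, an embedding of $[0,1)$. A \emph{lifting} along $Y\to C$ is a geometric arc in $Y$ whose arc, geometric points, and paths map to the given ones.

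\begin{lemA}\label{lem:A}
Every arc or ray in $[C]$, with chosen geometric points, admits such a system of paths. For an arc, the system may be prescribed over $[0,1)$.
\end{lemA}

\begin{proof}
The candidates for $\iota^W_{a,b}$ form a profinite set. It is non-empty by the Galois theory of finite \'etale coverings, since $\gamma(a)$ and $\gamma(b)$ lie in the same component of $W$. The requirements are closed conditions in the product of these sets, so it suffices to satisfy finitely many of them. These involve finitely many parameters $t_0<\dots<t_n$ and finitely many opens $W$. For each $j$, choose a path from $\ov t_{j-1}$ to $\ov t_j$ in the intersection of those $W$ which contain $\gamma([t_{j-1},t_j])$, taking the prescribed path if there is one. The composites of these paths satisfy the conditions in question.
\end{proof}

\begin{propA}
An \'etale and partially proper map $Y\to C$ satisfies AVC if and only if every geometric arc in $C$ has a unique lifting starting at any given $y_0\in F_{\ov0}(Y)$.
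\end{propA}

\begin{proof}
Assume unique lifting, and let $s$ be a lift of $\gamma|_{[0,1)}$ for an arc $\gamma$. By Lemma~\ref{lem:A} we can make $s$ a geometric ray, and extend its image in $C$ to a geometric structure on $\gamma$. Lift the latter, starting at the initial geometric point of $s$. By uniqueness over each $[0,t]$ with $t<1$, the underlying arc of the lifting extends $s$.

Conversely, assume AVC and fix a geometric arc. For $Z\to C$ \'etale and partially proper, a \emph{chart} is an open $V\subseteq[Z]$ which is finite \'etale over an open $W\subseteq[C]$. Call a family $z_t\in F_{\ov t}(Z)$, indexed by a subinterval of $I$, \emph{horizontal} if for each $a$ there is a chart $V\to W$ containing $[z_a]$ such that $z_t=\iota^W_{a,t}(z_a)$ in $F_{\ov t}(V)$ for $t$ near $a$.

Charts form a basis by \ref{R:berk}. Comparing two charts with a smaller one, we see that the condition at $a$ then holds for every chart containing $[z_a]$. Consequently $t\mapsto[z_t]$ is continuous, and $C$-morphisms preserve horizontality. Transport by $\iota^W$ within a chart gives horizontal families. A horizontal family is determined by any one of its members: the set where two families agree is open, and it is closed because $[Z]$ is Hausdorff and the $\iota^W_{a,t}$ are bijective.

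The maximal horizontal family $(y_t)$ in $Y$ starting at $y_0$ has open domain in $I$. If this domain were $[0,c)$, then $[y_t]$ would converge as $t\to c$ by AVC, and transport in a chart at the limit would prolong the family. So the domain is $I$.

Let $U\subseteq[Y]$ be an open containing $[y_t]$ for $a\leq t\leq b$, and let $Z\in\FEt_U$. Subdivide $[a,b]$ so that the family lies in a chart $V\subseteq U$ over each piece. The $Z_V$ are charts of $Z$. Hence every element of $F_{y_a}(Z)$ or of $F_{y_b}(Z)$ belongs to a unique horizontal family in $Z$ over $[a,b]$, and this family lies over $(y_t)$. We obtain paths $F_{y_a}\to F_{y_b}$ on $\FEt_U$. Since $C$-morphisms preserve horizontality, they form a lifting of the geometric arc.

Finally, consider any lifting starting at $y_0$, with geometric points $y'_t$ and paths $\jmath$. Let $V\to W$ be a chart containing $[y'_t]$ for $a\leq t\leq b$, and let $Z\in\FEt_V$. By the definition of a lifting, $\jmath^V_{a,b}$ acts on the fibers of $Z\times_WV\to V$ as $\iota^W_{a,b}$ acts on those of $Z\to W$. As $Z$ embeds in $Z\times_WV$ over $V$, the map $\jmath^V_{a,b}(Z)$ is a restriction of $\iota^W_{a,b}(Z)$. Taking $Z=V$ shows that $(y'_t)$ is horizontal, and so equal to $(y_t)$. Letting $Z$ vary determines the paths in charts, and subdivision determines all the others.
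\end{proof}

\end{document}
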